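\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Sol}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}

\title[The spectrum of the hydrogen uncertainty principle]{The full spectrum of the second-order hydrogen uncertainty principle via a trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hydrogen uncertainty principle, sharp constant, trace formula, orthogonal polynomials, stability, differential Galois group}

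\begin{document}
\raggedbottom
\begin{abstract}
The sharp constant $\HH_N$ of the second-order hydrogen uncertainty principle is the lowest eigenvalue of a fourth-order problem. We determine all the eigenvalues of this problem, for every $N\ge2$ and every angular mode. In each nonradial mode they lie just below an explicit arithmetic progression, and we compute in closed form the sum of the deviations and their leading asymptotics. Each eigenvalue is the unique root, in a known interval, of an explicit scalar equation whose finite truncations converge geometrically. We deduce the optimal stability constant and all cases of equality in every dimension. For $N=2,3$ we prove that the extremizer cannot be expressed through elementary functions, quadratures and solutions of linear differential equations of order at most three.
\end{abstract}
\maketitle

\section{Introduction}
Let $N\ge2$ and set
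\[
E(u):=\frac12\big(\|\Delta u\|_2^2+\|\nabla u\|_2^2\big),\qquad F(u):=\int_{\R^N}\frac{|\nabla u|^2}{|x|}\,dx .
\]
Denote by $\X$ the completion of $C_c^\infty(\R^N)$ for the norm $E^{1/2}$. The sharp constant of the second-order hydrogen uncertainty principle is
\begin{equation}\label{eq:HN}
\HH_N:=\inf_{u\in\X\setminus\{0\}}\frac{\|\Delta u\|_2\|\nabla u\|_2}{F(u)}=\inf_{u\in\X\setminus\{0\}}\frac{E(u)}{F(u)},
\end{equation}
where the second equality comes from dilations. Cazacu, Flynn and Lam \cite{CFL} proved that $\HH_N=\frac{N+1}2$ for $N\ge5$, and Huang and Ye \cite{HY1} did so for $N=4$. Chen and Tang \cite{CT} showed that the first angular mode gives a smaller value when $N=2,3$. Jleli and Samet \cite{JS} characterized the bottom of that mode through the norm of a Hilbert--Schmidt operator. They also approximated $\HH_2$ and $\HH_3$ with errors $O(J^{-3})$ and $O(J^{-4})$ after $J$ steps. Huang and Ye \cite{HY2} characterized the two constants by continued fractions with convergent finite sections, and found
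\begin{equation}\label{eq:digits}
\HH_2\approx0.84478056,\qquad \HH_3\approx1.82348779 .
\end{equation}

These results concern the smallest $h$ for which
\begin{equation}\label{eq:EL}
\Delta^2u-\Delta u+2h\operatorname{div}\Big(\frac{\nabla u}{|x|}\Big)=0
\end{equation}
has a nonzero weak solution in $\X$. Our purpose is to find all such $h$, which we call \emph{levels}. They are the critical values of $E/F$. Equivalently, the numbers $-1/(4h^2)$ are the bound state energies of $-\Delta-|x|^{-1}$ compressed to gradient fields.

We rely on an explicit weight, made of Gamma functions, whose orthogonal polynomials diagonalize \eqref{eq:EL} up to a positive operator of trace class. We have no formula for these polynomials, yet the trace can be evaluated exactly. For an angular mode $k\ge1$, put
\begin{equation}\label{eq:par}
b=k+\frac{N-3}2,\quad \ell=k+N-2,\quad \rho=\sqrt{b^2+k},\quad \delta=\rho-b,\quad \gamma=3b+2-2\rho .
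\end{equation}
Then $\rho>1$, and $0<\delta<1$ because $(b+1)^2-\rho^2=\ell>0$.

\begin{theorem}\label{thm:main}
Let $N\ge2$. In each angular mode $k$ the levels form a sequence $h_{k,0}<h_{k,1}<\cdots$. Each level has one radial profile up to a scalar, and these profiles are complete. We have $h_{0,n}=n+\frac{N+1}2$. For $k\ge1$ and all $n\ge0$,
\begin{equation}\label{eq:bounds}
n+\frac{b(b+1)(b+2)}{\rho(\rho+1)}<h_{k,n}<n+\gamma .
\end{equation}
The positive numbers $\eps_{k,n}:=n+\gamma-h_{k,n}$ satisfy
\begin{equation}\label{eq:trace}
\sum_{n=0}^\infty\eps_{k,n}=3\delta(1-\delta)
\end{equation}
and
\begin{equation}\label{eq:ritz}
\lim_{n\to\infty}n^2\eps_{k,n}=\frac{k\ell\,(12\rho^2+N-7)}{4\rho\,(4\rho^2-1)} .
\end{equation}
\end{theorem}

For example, $\HH_2$ and $\HH_3$ are the first terms of sequences with
\begin{align*}
h_{1,n}&=n+\frac72-\sqrt5-\frac{\sqrt5+o(1)}{4n^2},& \sum_n\eps_{1,n}&=3\sqrt5-6&&(N=2),\\
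h_{1,n}&=n+5-2\sqrt2-\frac{5\sqrt2+o(1)}{7n^2},& \sum_n\eps_{1,n}&=9\sqrt2-12&&(N=3).
\end{align*}
The next result identifies each level exactly. Let $\bar n\in\{0,1\}$ be the remainder of $n$ modulo $2$, and consider the difference equation
\begin{equation}\label{eq:diff}
A_+(m)\big[\Phi(m+2)-\Phi(m)\big]+A_-(m)\big[\Phi(m-2)-\Phi(m)\big]=4a\ell\,\Phi(m)
\end{equation}
for $m=b+\bar n+2,\ b+\bar n+4,\dots$, where
\[
A_\pm(m)=(m\mp b)\big(m\mp(b+1)\big)(m\pm2-a).
\]

\begin{theorem}\label{thm:scalar}
Let $N\ge2$, $k\ge1$ and $n\ge0$. For $a\in(n+b,n+b+2)$, equation \eqref{eq:diff} has exactly one solution $\Phi(m;a)$ tending to $1$ as $m\to\infty$. For large $m$ it is the sum of the explicit series \eqref{eq:series}. The level $h_{k,n}$ is the unique root in this interval of
\[
\Phi(b+\bar n;a)=0 .
\]
Truncating the series at order $J$ gives an algebraic equation with rational coefficients. For large $J$ this equation has exactly one root $h^{(J)}$ in the interval \eqref{eq:bounds}, and
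\[
|h^{(J)}-h_{k,n}|\le CJ^C4^{-J},\qquad C=C(N,k,n).
\]
\end{theorem}

The constants characterized in \cite[Theorem 1.1]{HY2} are the case $N=2,3$, $k=1$, $n=0$. The Dirichlet sections used there have error of exact order $J^{-N}$; see Remark~\ref{rem:rate}.

Knowing the higher levels also strengthens the inequality itself. Let $\Sigma_N$ consist of $0$ and the extremizers of the first quotient in \eqref{eq:HN}. Let $v_*$ be the radial profile of the level $h_{1,0}$.

\begin{theorem}\label{thm:stab}
For every $N\ge2$ and $u\in\X$,
\begin{equation}\label{eq:stab}
\|\Delta u\|_2\|\nabla u\|_2-\HH_NF(u)\ge\Big|h_{1,0}-\frac{N+1}2\Big|\inf_{u_0\in\Sigma_N}F(u-u_0).
\end{equation}
The constant is positive and optimal. Equality holds if and only if
\[
u(x)=c\,(1+\lambda|x|)e^{-\lambda|x|}+(\xi\cdot x)\,v_*(\lambda|x|),\qquad c\in\R,\ \xi\in\R^N,\ \lambda>0 .
\]
\end{theorem}

For $N=2,3$ the optimal constants are $\frac32-\HH_2$ and $2-\HH_3$. For $N\ge5$, a stability estimate without the optimal constant is due to Duong and Nguyen \cite{DN}. Sharp stability for second-order inequalities of Heisenberg type is treated in \cite{HY1,DDLLN}. The paper \cite{DDLLN} also announces a preprint on the sharp stability of weighted curl-free inequalities, which we have not seen.

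Finally, one would like a formula for the extremizers when $N=2,3$. We show that the classical special functions cannot provide one. Call a differential field of meromorphic functions on a disc \emph{classical} if it is reached from $\CC(r)$ in finitely many steps of the following kinds: adjoining an algebraic element, a primitive, or a solution of a homogeneous linear differential equation of order at most three over the field already constructed. This covers every finite expression built from elementary, Bessel, Laguerre, Kummer and Gauss hypergeometric functions by algebraic operations, composition, differentiation and indefinite integration.

\begin{theorem}\label{thm:galois}
For $N=2,3$, the functions $v_*,v_*',v_*'',v_*'''$ are algebraically independent over every classical field. In particular, $v_*$ belongs to no such field.
\end{theorem}

Theorem~\ref{thm:galois} concerns the extremizers only. We do not decide whether the numbers $\HH_2$ and $\HH_3$ are algebraic.

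Section~2 turns each angular mode into a difference operator. Theorem~\ref{thm:main} is proved in Section~3, Theorem~\ref{thm:scalar} in Section~4, and Theorems~\ref{thm:stab} and \ref{thm:galois} in Section~5. The appendix derives and estimates the coefficients of the series.

\section{The angular-mode reduction}
Spherical harmonics split both $E$ and $F$ orthogonally. Let $u=r^kv(r)Y(x/r)$, where $r=|x|$ and $Y$ is a normalized spherical harmonic of degree $k$. Put $d=N+2k=2b+3$. By \cite[Lemma 3.1]{CFL}, the forms $E(u)$ and $F(u)$ become
\begin{equation}\label{eq:modes}
E_k(v)=\frac12\int_0^\infty\Big(\Big|v''+\frac{d-1}rv'\Big|^2+|v'|^2\Big)r^{d-1}dr,\qquad
F_k(v)=\int_0^\infty\big(|rv'|^2+k|v|^2\big)r^{d-4}dr .
\end{equation}
For $k=0$ this is the radial Coulomb problem of angular momentum one for $v'$. Its eigenfunctions $v'=re^{-r}L_n^{(N)}(2r)$ are complete, and they give $h_{0,n}=n+\frac{N+1}2$.

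From now on $k\ge1$, and we allow complex-valued functions. We write the coefficient $k$ in $F_k$ as $\rho^2-b^2$. The computations of this section and of Proposition~\ref{prop:matrix} then also apply to the auxiliary value $\rho=b$, which will be used in Section~4.

We diagonalize the Coulomb term by the Mellin transform, as in \cite{Herbst,Yafaev}. Let $\hat v$ be the unitary Fourier transform of $v$, viewed as a radial function on $\R^d$, and define
\[
\varphi(t)=e^{(b+3)t}\hat v(e^t),\qquad \psi(s)=\frac1{\sqrt{2\pi}}\int_\R\varphi(t)e^{st}\,dt .
\]
In integrals with respect to $\tau$ we always take $s=i\tau$.

\begin{lemma}\label{lem:mellin}
The map $v\mapsto\varphi$ identifies the energy space of the mode $k$ with $L^2(\R,\cosh t\,dt)$, and
\[
E_k(v)=\int_\R\cosh t\,|\varphi|^2dt,\qquad F_k(v)=\int_\R M(s)|\psi(s)|^2d\tau,\qquad
M(s):=\frac{\rho^2-s^2}8\prod_\pm\frac{\Gamma(\frac{b\pm s}2)}{\Gamma(\frac{b+3\pm s}2)} .
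\]
\end{lemma}
\begin{proof}
The statements on $E_k$ follow from Plancherel's theorem in $\R^d$. For a radial Schwartz function and $0<\operatorname{Re}z<d$, the formula for the Fourier transform of $|x|^{z-d}$ reads
\[
\int_0^\infty r^{z-1}v\,dr=2^{z-d/2}\frac{\Gamma(z/2)}{\Gamma((d-z)/2)}\int_0^\infty p^{d-z-1}\hat v\,dp .
\]
Take $z=b-s$. Replacing $v$ by $rv'$ multiplies the left side by $s-b$, so the Mellin--Plancherel identity gives the formula for $F_k$. Since $M$ is bounded on $i\R$, the formula extends by density.
\end{proof}

Introduce
\[
\Psi(s)=C_0\prod_\pm\frac{\Gamma(b+1\pm s)\,\Gamma(\frac{b+3\pm s}2)}{\Gamma(\rho+1\pm s)},\qquad
V(s)=\frac{(b+s)(b+1+s)(b+2+s)}{(\rho+s)(\rho+1+s)} .
\]
The function $w(\tau)=M(s)\Psi(s)^2$ is even, positive and exponentially decaying. We choose $C_0>0$ so that $\int w\,d\tau=1$, and write $\langle f,g\rangle=\int f\bar g\,w\,d\tau$. Polynomials in $s$ are dense in $L^2(w)$.

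The substitution $\psi=\Psi f$ gives $F_k=\langle f,f\rangle$. It makes $E_k$ a closed, densely defined form on $L^2(w)$. Let $H$ be the associated self-adjoint operator. Its eigenvalues are the levels of the mode $k$.

\begin{lemma}\label{lem:shift}
The operators $T_\pm f(s):=V(\pm s)f(s\pm1)$ are symmetric on polynomials. Every polynomial $f$ lies in the domain of $H$, and $Hf=\frac12(T_++T_-)f$.
\end{lemma}
\begin{proof}
The functional equation of $\Gamma$ gives
\[
\frac{\Psi(s+1)}{\Psi(s)}=\frac{b+1+s}{b-s}\cdot\frac{\rho-s}{\rho+1+s}\cdot
\frac{\Gamma(\frac{b+4+s}2)\Gamma(\frac{b+2-s}2)}{\Gamma(\frac{b+3+s}2)\Gamma(\frac{b+3-s}2)}=M(s)V(s).
\]
As $\Psi$ and $M$ are even, we get $(\Psi f)(s\pm1)=M\Psi\,T_\pm f$. The function $\Psi f$ is holomorphic for $|\operatorname{Re}s|<b+1$, and it decays exponentially in every smaller closed strip. Let $\varphi_f$ be its inverse transform. A shift of contour shows that $e^{\pm t}\varphi_f$ belongs to $L^2(\R)$ and has transform $(\Psi f)(s\pm1)$. Hence
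\[
\int_\R e^{\pm t}\varphi_f\,\overline{\varphi_g}\,dt=\langle T_\pm f,g\rangle
\]
for every $g$ in the form domain. Both assertions follow.
\end{proof}

We shall need the partial fraction decomposition
\begin{equation}\label{eq:V}
V(s)=s+\gamma-\frac{\kappa_1}{y_1+s}-\frac{\kappa_2}{y_2+s},
\end{equation}
where
\[
y_1=\rho,\quad y_2=\rho+1,\quad \kappa_1=\delta(1-\delta)(2-\delta),\quad \kappa_2=\delta(1-\delta)(1+\delta).
\]
For the parameters \eqref{eq:par} we have $y_i>1$, $\kappa_i>0$ and $\kappa_1+\kappa_2=3\delta(1-\delta)$. In particular,
\begin{equation}\label{eq:eta}
\eta:=\gamma-V(0)=\frac{\kappa_1}{y_1}+\frac{\kappa_2}{y_2}<\frac34 .
\end{equation}

\section{The levels of a nonradial mode}
The proof of Theorem~\ref{thm:main} has three steps. We compute the matrix of $H$ in the orthonormal polynomials of $w$ (Section 3.1). A commutation relation then yields the asymptotics of these polynomials (Section 3.2). Last, we show that $H$ is a diagonal operator minus a positive operator of known trace (Section 3.3).

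\subsection{The matrix of the operator}
Let $P_n(\tau)$ be the orthonormal polynomials of $w$, with positive leading coefficients, and define $p_n$ by $p_n(i\tau)=i^nP_n(\tau)$. The $p_n$ form an orthonormal basis of $L^2(w)$. Since $w$ is even,
\begin{equation}\label{eq:prec}
c_{n+1}p_{n+1}(s)=s\,p_n(s)+c_np_{n-1}(s),\qquad p_0=1,
\end{equation}
with $c_0=0$ and $c_n>0$ for $n\ge1$. Thus $p_n$ has nonnegative coefficients and the parity of $n$.

For $y>0$ put $q_n(y)=\langle(y-s)^{-1},p_n\rangle$. If $f$ is a polynomial of degree at most $n$, then $(f(s)-f(y))/(y-s)$ is orthogonal to $p_n$. Therefore
\begin{equation}\label{eq:repro}
\Big\langle\frac f{y-s},p_n\Big\rangle=f(y)q_n(y).
\end{equation}
The choice $f=p_n$ gives $p_n(y)q_n(y)=\int y(y^2+\tau^2)^{-1}|p_n|^2w\,d\tau$, so $q_n(y)>0$. From \eqref{eq:prec} and $\bar s=-s$ we obtain
\begin{equation}\label{eq:qrec}
c_{n+1}q_{n+1}(y)=-y\,q_n(y)+c_nq_{n-1}(y)+\delta_{n0}.
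\end{equation}
The two recurrences telescope to the Christoffel--Darboux identity
\begin{equation}\label{eq:CD}
(y-z)\sum_{j<n}p_j(z)q_j(y)+c_n\big[p_{n-1}(z)q_n(y)+p_n(z)q_{n-1}(y)\big]=1,\qquad n\ge1 .
\end{equation}
Define the symmetric matrix
\[
S_{jn}=\sum_{i=1}^2\kappa_i\,p_{\min(j,n)}(y_i-1)\,q_{\max(j,n)}(y_i).
\]

\begin{proposition}\label{prop:matrix}
For all $j,n\ge0$,
\begin{equation}\label{eq:Tmatrix}
t_{jn}:=\langle T_-p_n,p_j\rangle=(n+\gamma)\delta_{jn}-c_{\max(j,n)}\delta_{|j-n|,1}-S_{jn},\qquad
\langle T_+p_n,p_j\rangle=(-1)^{j+n}t_{jn}.
\end{equation}
Moreover, for $n\ge1$,
\begin{equation}\label{eq:freud}
2c_n^2+2c_nS_{n-1,n}=\frac{n(n+2\gamma-1)}2-\sum_{j<n}S_{jj}.
\end{equation}
\end{proposition}
\begin{proof}
Comparing the two leading coefficients, we see that $(\gamma-s)p_n(s-1)$ equals $-c_{n+1}p_{n+1}+(n+\gamma)p_n$ plus a polynomial of degree less than $n$. Together with \eqref{eq:V} and \eqref{eq:repro}, this gives $t_{jn}$ for $j\ge n$. The other entries follow from the symmetry of $T_-$. The reflection $s\mapsto-s$ exchanges $T_-$ and $T_+$, which completes \eqref{eq:Tmatrix}.

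By definition, $T_-f=sT_-f-T_-(sf)$. Take $f=p_n$, pair with $p_n$, and use \eqref{eq:prec} and $\bar s=-s$. The result is
\[
t_{nn}=2c_nt_{n-1,n}-2c_{n+1}t_{n,n+1}.
\]
Summation gives \eqref{eq:freud}.
\end{proof}

\subsection{Asymptotics of the polynomials}
We use the following case of the discrete Levinson theorem \cite{BL}. Suppose that a matrix $A$ has distinct nonzero eigenvalues $\lambda_i$ with eigenvectors $e_i$, and that $A+B/n$ has eigenvalues $\lambda_i(1+\beta_i/n)+O(n^{-2})$. Then any system $Z_{n+1}=(A+B/n+O(n^{-2}))Z_n$ has, for large $n$, a basis of solutions $\lambda_i^nn^{\beta_i}(e_i+o(1))$.

\begin{lemma}\label{lem:asym}
For each $y>0$ there is $\Theta(y)>0$ such that
\begin{equation}\label{eq:asym}
p_n(y)\sim\Theta(y)\,n^{y-1/2},\qquad q_n(y)\sim\Theta(y)^{-1}n^{-y-1/2}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:column}
\sum_jS_{jn}^2=O(n^{-3})\qquad\text{and}\qquad\frac{\Theta(y+1)}{\Theta(y)}=\frac2{V(y)} .
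\end{equation}
\end{lemma}
\begin{proof}
For $y=y_i$ and $z=y_i-1>0$, every term of \eqref{eq:CD} is positive. Hence $\sum_{j<n}S_{jj}$ and $c_nS_{n-1,n}$ are bounded, and \eqref{eq:freud} gives
\[
c_n=\tfrac12\big(n+\gamma-\tfrac12\big)+O(n^{-1}).
\]
For $n\ge1$, the sequences $p_n(y)$ and $(-1)^nq_n(y)$ solve the same recurrence, which has the form
\[
x_{n+1}=\Big(\frac{2y}n+O(n^{-2})\Big)x_n+\Big(1-\frac1n+O(n^{-2})\Big)x_{n-1}.
\]
By Levinson's theorem it has solutions asymptotic to $n^{y-1/2}$ and to $(-1)^nn^{-y-1/2}$. The sequence $p_n(y)$ is positive, so it is not a multiple of the second solution. The sequence $(-1)^nq_n(y)$ is square summable, so it is such a multiple. Identity \eqref{eq:CD} with $z=y$ shows that the two leading constants are reciprocal. This proves \eqref{eq:asym}.

The first part of \eqref{eq:column} follows because, for $y>1$,
\[
n^{-2y-1}\sum_{1\le j\le n}j^{2y-3}+n^{2y-3}\sum_{j>n}j^{-2y-1}=O(n^{-3}).
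\]

For the second part let $g(s)=1/((y-s)V(s))$, which is bounded on $i\R$. Put
\[
U_n=c_{n+1}p_{n+1}+(n+\gamma)p_n+c_np_{n-1}.
\]
By \eqref{eq:Tmatrix} and the estimate just proved, $T_+p_n-U_n\to0$ in $L^2(w)$. Thus \eqref{eq:repro} yields
\begin{equation}\label{eq:ratio}
p_n(y+1)q_n(y)=\langle g\,T_+p_n,p_n\rangle=\langle g\,U_n,p_n\rangle+o(1).
\end{equation}
For every $x>0$, we get from \eqref{eq:repro}, parity and \eqref{eq:asym} that
\[
\Big\langle\frac{U_n}{x\mp s},p_n\Big\rangle=(n+\gamma)p_n(x)q_n(x)\pm\big[c_np_{n-1}(x)q_n(x)-c_{n+1}p_n(x)q_{n+1}(x)\big]\longrightarrow1 .
\]
Now
\[
g(s)=\frac1{V(y)(y-s)}+\sum_{l=0}^2\frac{g_l}{b+l+s},
\]
and $g_0+g_1+g_2=1/V(y)$ since $g(s)=O(s^{-2})$. So the right side of \eqref{eq:ratio} tends to $2/V(y)$. The left side tends to $\Theta(y+1)/\Theta(y)$.
\end{proof}

\subsection{The trace formula}
Let $K_{jn}=S_{jn}$ if $j\equiv n\pmod2$, and $K_{jn}=0$ otherwise. On each parity class, $K$ is a sum of two single-pair matrices in the sense of Gantmacher and Krein \cite{GK}.

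\begin{proposition}\label{prop:K}
The matrix $K$ defines a positive injective operator of trace class, with
\[
\tr K=3\delta(1-\delta),\qquad\|K\|<\eta .
\]
\end{proposition}
\begin{proof}
Fix $y>1$. Let $G_{jn}=p_{\min(j,n)}(y-1)\,q_{\max(j,n)}(y)$ for $j\equiv n\pmod 2$, and $G_{jn}=0$ otherwise. In \eqref{eq:CD} with $z=y-1$, the boundary term is $O(1/n)$ by \eqref{eq:asym}. Hence $\sum_nG_{nn}=1$.

Put $\omega_n=p_n(y-1)/q_n(y)$ and $\omega_{-1}=\omega_{-2}=0$. For $n\ge1$, the recurrences \eqref{eq:prec} and \eqref{eq:qrec} give
\[
c_{n+1}p_{n+1}(y-1)>c_np_{n-1}(y-1),\qquad c_{n+1}q_{n+1}(y)<c_nq_{n-1}(y).
\]
So $\omega_n>\omega_{n-2}$ for all $n\ge0$. With $\zeta_l=\sum_{j\ge0}q_{l+2j}(y)\,p_{l+2j}\in L^2(w)$, we have entrywise
\[
G=\sum_{l\ge0}(\omega_l-\omega_{l-2})\,\langle\,\cdot\,,\zeta_l\rangle\,\zeta_l .
\]
The terms are positive and their traces add up to $1$. Thus $G$ is a positive operator of trace $1$. It is injective because $\zeta_l-\zeta_{l+2}=q_l(y)p_l$. Taking $y=y_1,y_2$ proves everything except the bound on the norm.

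Since $K$ is compact and has nonnegative entries, $\|K\|=\langle Kf,f\rangle$ for some unit vector $f$ with nonnegative coefficients. By \eqref{eq:repro}, multiplication by $y/(y^2-s^2)$ has entries $p_{\min(j,n)}(y)q_{\max(j,n)}(y)$ for $j\equiv n\pmod2$, and zero entries elsewhere. These dominate the entries of $G$. Therefore
\[
\|K\|\le\sum_{i=1}^2\int_\R\frac{\kappa_iy_i}{y_i^2+\tau^2}|f|^2w\,d\tau<\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\Lambda p_n=(n+\gamma)p_n$. By Lemma~\ref{lem:shift} and \eqref{eq:Tmatrix}, we have $H=\Lambda-K$ on polynomials. The right side is essentially self-adjoint there, so $H=\Lambda-K$ as self-adjoint operators. In particular, $H$ has compact resolvent.

For $0\le t\le1$, the min-max principle places the $n$-th eigenvalue of $\Lambda-tK$ in $(n+\gamma-\eta,n+\gamma]$. These intervals are disjoint by \eqref{eq:eta}, so the eigenvalues are simple and depend smoothly on $t$. The same argument on each parity class shows that the normalized eigenvector $f_n(t)$ has the parity of $n$. Differentiating the eigenvalue in $t$, we find
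\[
\eps_{k,n}=\int_0^1\langle Kf_n(t),f_n(t)\rangle\,dt\in(0,\eta).
\]
This is \eqref{eq:bounds}, because $\gamma-\eta=V(0)$. For each $t$ the $f_n(t)$ form an orthonormal basis. Summing over $n$ therefore gives $\sum_n\eps_{k,n}=\tr K$, which is \eqref{eq:trace}.

It remains to prove \eqref{eq:ritz}. Write $p_n=\sum_jx_jf_j(1)$ and $\mu=n+\gamma-K_{nn}$. By \eqref{eq:column},
\[
\sum_j(h_{k,j}-\mu)|x_j|^2=0,\qquad\sum_j(h_{k,j}-\mu)^2|x_j|^2\le\|Kp_n\|^2=O(n^{-3}).
\]
Since $|h_{k,j}-\mu|\ge\frac14$ for $j\ne n$, we get $|x_n|\to1$ and then $h_{k,n}-\mu=O(n^{-3})$. Thus $\eps_{k,n}=K_{nn}+O(n^{-3})$, and Lemma~\ref{lem:asym} gives
\[
n^2\eps_{k,n}\longrightarrow\tfrac12\big[\kappa_1V(\rho-1)+\kappa_2V(\rho)\big].
\]
Using $\delta(\rho+b)=k$ and $(1-\delta)(\rho+b+1)=\ell$, we can write the limit as
\[
\frac{k\ell}{4\rho}\Big[\frac{3\rho-(k+2-b)}{2\rho-1}+\frac{3\rho+(k+2-b)}{2\rho+1}\Big].
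\]
As $2(k+2-b)=7-N$, this is \eqref{eq:ritz}.
\end{proof}

Because $b<V(0)$ and $\gamma<b+2$, the bounds \eqref{eq:bounds} imply
\begin{equation}\label{eq:rough}
n+b<h_{k,n}<n+b+2 .
\end{equation}
For $N\ge4$ the levels group into disjoint shells indexed by $n+k$.

\begin{corollary}\label{cor:shell}
If $N\ge4$, $k\ge1$ and $n\ge0$, then
\[
n+k+\frac{N-1}2<h_{k,n}<n+k+\frac{N+1}2 .
\]
\end{corollary}
\begin{proof}
We need $V(0)\ge b+1$, which is equivalent to $k+N-3\ge\rho$. This holds because $(k+N-3)^2-\rho^2=k(N-4)+\frac34(N-3)^2$.
\end{proof}

In particular we recover the identity $\HH_N=\frac{N+1}2$ of \cite{CFL,HY1} for $N\ge4$.

\section{Scalar equations and finite approximations}
Fix $k\ge1$ and $n\ge0$. Let $I=(n+b,n+b+2)$, and let $D$ be the open complex disc with diameter $I$. We first reduce the eigenvalue problem to \eqref{eq:diff} (Section 4.1), and then solve that equation by a series (Section 4.2).

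\subsection{The three-term recurrence}
Apply Section~2 and Proposition~\ref{prop:matrix} with the auxiliary value $\rho=b$, and mark the resulting objects by a superscript $0$. Here $\kappa_1^0=\kappa_2^0=0$ and $\gamma^0=b+2$, so
\[
H^0p_j^0=m_jp_j^0,\qquad m_j:=j+b+2,\qquad c_j^0=\tfrac12\sqrt{j(j+2b+3)} .
\]
The $p_j^0$ are Meixner--Pollaczek polynomials. In the variable $r$ they correspond to the Laguerre basis $v'=re^{-r}L_j^{(2b+3)}(2r)$. For $k=1$, this basis and its splitting by parity are the starting point of \cite{JS,HY2}.

Multiplication by $b^2-s^2$ acts on coefficients by
\[
(Bx)_j=\big(b^2+(c^0_j)^2+(c^0_{j+1})^2\big)x_j-c^0_{j+1}c^0_{j+2}x_{j+2}-c^0_{j-1}c^0_jx_{j-2},
\]
where the last term is absent for $j=0,1$. Suppose that $x$ and $Bx$ are square summable. Then
\[
\Big[(b^2-s^2)\sum x_jp^0_j-\sum(Bx)_jp_j^0\Big]w^0
\]
has vanishing moments and an analytic Fourier transform, so it is zero. Hence $B$, on its maximal domain, is the self-adjoint operator of multiplication by $b^2-s^2$.

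For $\psi=\Psi^0\sum\beta_jp_j^0$, Lemma~\ref{lem:mellin} gives
\[
E_k=\sum m_j|\beta_j|^2,\qquad F_k=\big((1+kB^{-1})\beta,\beta\big)_{\ell^2}.
\]
With $x=B^{-1}\beta$, the equation for a level $a$ is $(m_j-a)\beta_j=akx_j$. Both $\Psi$ and $\Psi^0$ are even, so the two bases define the same parity. By \eqref{eq:rough}, $h_{k,n}$ is the only level in $I$ whose eigenfunction has the parity of $n$. We conclude that $a\in I$ equals $h_{k,n}$ if and only if
\begin{equation}\label{eq:xrec}
(Bx)_j=\frac{ak}{m_j-a}\,x_j,\qquad j=\bar n,\ \bar n+2,\dots,
\end{equation}
has a nonzero square summable solution.

Now substitute
\begin{equation}\label{eq:subst}
x_j=\pi_j\,(m_j-a)\,\Phi(m_j),\qquad\pi_j=\Big(\frac{j!}{\Gamma(j+2b+4)}\Big)^{1/2}\sim j^{-b-3/2}.
\end{equation}
With $m=m_j$, the diagonal entry of $4B$ is $2m^2+2b^2-6b-4$. Also
\[
4c^0_{j+1}c^0_{j+2}\frac{\pi_{j+2}}{\pi_j}=(m-b)(m-b-1),\qquad
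4c^0_{j-1}c^0_j\frac{\pi_{j-2}}{\pi_j}=(m+b)(m+b+1)\quad(j\ge2),
\]
and
\[
(m-a)(2m^2+2b^2-6b-4)-4ak=A_+(m)+A_-(m)+4a\ell .
\]
So \eqref{eq:xrec} is equation \eqref{eq:diff} with the boundary condition $\Phi(b+\bar n)=0$. More precisely, any solution of \eqref{eq:diff} gives
\begin{equation}\label{eq:defect}
(Bx)_j-\frac{ak}{m_j-a}x_j=\tfrac14\pi_{\bar n}A_-(m_{\bar n})\,\Phi(b+\bar n)\,\delta_{j\bar n}.
\end{equation}
Note that $A_\pm(m_j)\ne0$ for $a\in D$ and $j\equiv n\pmod 2$.

\subsection{A factorial series}
Following the classical method of N\"orlund \cite{Norlund}, we set
\begin{equation}\label{eq:series}
\Phi(m;a)=\sum_{\nu=0}^\infty\frac{d_\nu(a)}{(z)_\nu},\qquad z=\frac{m-a}2,\qquad(z)_\nu=z(z+1)\cdots(z+\nu-1).
\end{equation}
Here $d_{-1}=0$, $d_0=1$ and, with $\theta=\frac{a-b}2$,
\begin{equation}\label{eq:drec}
\begin{split}
(\nu+1)(\nu+2b+1)\,d_{\nu+1}={}&\Big[\frac{a\ell}2+\nu(\nu-1)\Big(2\nu+3b+\frac12\Big)-a\nu\Big(\nu+b-\frac12\Big)\Big]d_\nu\\
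&-(\nu-1)(\nu-2)(\nu-1-\theta)\Big(\nu-\frac12-\theta\Big)d_{\nu-1}.
\end{split}
\end{equation}
Let $\Phi_J$ be the solution of \eqref{eq:diff} that agrees with the partial sum over $\nu\le J$ at the two points $m=n+b+2J+2$ and $m=n+b+2J+4$. Then $\Phi_J(b+\bar n;a)$ is a rational function of $a$ with rational coefficients. The truncated equation in Theorem~\ref{thm:scalar} is $\Phi_J(b+\bar n;a)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
By Lemma~\ref{lem:series}, for large $m$ the series converges, solves \eqref{eq:diff} and tends to $1$, uniformly for $a\in D$. We extend it down to $m=b+\bar n$ by \eqref{eq:diff}. The result is holomorphic in $a\in D$.

Let $x(a)$ be the corresponding sequence \eqref{eq:subst}. Then $x_j(a)\sim j^{-b-1/2}$, so $x(a)$ is square summable. For an independent solution $\tilde x$, the Wronskian $c^0_{j+1}c^0_{j+2}(\tilde x_{j+2}x_j-\tilde x_jx_{j+2})$ is a nonzero constant. It follows that $|\tilde x_j/x_j|\asymp j^{2b}$, so $\tilde x$ is not square summable. This proves the uniqueness of $\Phi$. By \eqref{eq:xrec} and \eqref{eq:defect}, it also shows that $h=h_{k,n}$ is the only zero of $\Phi(b+\bar n;\cdot)$ in $I$.

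This zero is simple. Indeed, pair \eqref{eq:defect} with $x(h)$ and use the self-adjointness of $B$:
\[
\tfrac14\pi_{\bar n}A_-(m_{\bar n})\,x_{\bar n}(h)\,\Phi(b+\bar n;a)=k(h-a)\sum_j\frac{m_j\,x_j(a)\,x_j(h)}{(m_j-a)(m_j-h)} .
\]
The sum tends to a positive number as $a\to h$.

We turn to the truncation. At the two matching points $\operatorname{Re}z\ge J$. By Lemma~\ref{lem:series}, the error there is at most
\[
C\sum_{\nu>J}\nu^C\frac{\nu!}{(J)_\nu}.
\]
For large $J$, the sequence $\nu^{C+2}\nu!/(J)_\nu$ decreases for $\nu\ge J$. Also $J!/(J)_J=2\binom{2J}J^{-1}$. So the error is $O(J^{C+2}4^{-J})$.

The difference $R=\Phi-\Phi_J$ solves \eqref{eq:diff}, in which $A_+/A_-=1+O(m^{-1})$ and $1/A_-=O(m^{-3})$. Each backward step therefore multiplies $|R(m)|+m|R(m+2)-R(m)|$ by at most $1+O(1/m)$. Hence $R(b+\bar n)=O(J^{C'}4^{-J})$, locally uniformly in $D$.

Apply Rouch\'e's theorem in a thin complex neighborhood of the closure of the interval \eqref{eq:bounds}. For large $J$ it gives exactly one zero of $\Phi_J(b+\bar n;\cdot)$, which is real by conjugation. Since $h$ is a simple zero, their distance is $O(J^{C'}4^{-J})$.
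\end{proof}

\begin{remark}\label{rem:rate}
The Dirichlet sections of \cite{HY2} are the Rayleigh--Ritz approximations on the span of $p_0^0,p_2^0,\dots,p_{2J}^0$, with $k=1$. By the spectral gap, $E_1-h_{1,0}F_1$ is comparable to the squared $E_1$-distance to $\R v_*$. The Ritz error is thus comparable to $\sum_{j>2J}m_j\beta_j^2$, where $\beta$ represents $v_*$. By \eqref{eq:subst}, $|\beta_j|\asymp j^{-b-3/2}$ for large even $j$. The error therefore has exact order $J^{-2b-1}=J^{-N}$.
\end{remark}

\section{Extremizers}
\subsection{Optimal stability}
We pass from the product to the sum by a dilation, as in \cite[Lemma 1.1]{HY1}.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We first check that $h_{0,0}=\frac{N+1}2$ and $h_{1,0}$ are distinct and smaller than all other levels. For $N\ge4$ this follows from Corollary~\ref{cor:shell}. For $N=2,3$, the first-mode test function $v=e^{-r}$ of \cite{CT}, suitably dilated, gives $h_{1,0}<\frac{N+1}2$. On the other hand, \eqref{eq:rough} and the formula for $h_{0,n}$ give $h_{k,n}>\frac{N+1}2$ whenever $k+n\ge2$.

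Call these two levels $h=\HH_N$ and $h'>h$. Let $Z,Z'\subset\X$ be their eigenspaces, and let $\Pi$ be the $F$-orthogonal projection onto $Z$. Both sides of \eqref{eq:stab} scale in the same way, so we may assume $\|\Delta u\|_2=\|\nabla u\|_2$. The left side is then
\[
E(u)-hF(u)\ge(h'-h)F(u-\Pi u),
\]
with equality only for $u\in Z\oplus Z'$. Elements of $Z$ are extremal, since $\|\Delta u\|_2\|\nabla u\|_2\le E(u)$ always holds. So $\Sigma_N$ is the set of dilates of elements of $Z$, and \eqref{eq:stab} follows. Equality forces $u$ to be a dilate of an element of $Z\oplus Z'$.

Conversely, let $u=u_1+u_2$ with $u_1\in Z$ and $u_2\in Z'$. The function $u_2$ and the set $\Sigma_N$ lie in different angular modes, so the infimum in \eqref{eq:stab} equals $F(u_2)$. The left side is at most $E(u)-hF(u)=(h'-h)F(u_2)$. Hence equality holds, and the constant is optimal.
\end{proof}

\subsection{Absence of a classical formula}
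Let $N\in\{2,3\}$ and $h=\HH_N$, so that $\frac{N-1}2<h<\frac{N+1}2$. By \eqref{eq:modes}, the profile $v_*$ solves
\[
Lv:=(r^{N+1}v'')''-\Big[\big((N+1)r^{N-1}-2hr^N+r^{N+1}\big)v'\Big]'-2hr^{N-2}v=0 .
\]
On powers of $r$ this operator acts by
\begin{equation}\label{eq:powers}
r^{3-N}Lr^j=j(j-2)(j+N)(j+N-2)\,r^j+2h\big(j(j+N-1)-1\big)r^{j+1}-j(j+N)\,r^{j+2}.
\end{equation}
We use the basic facts of differential Galois theory from \cite{PS}. Determining the group from local data is the approach of Katz \cite{Katz}. Using it to exclude solutions built from equations of lower order goes back to Singer \cite{Singer}.

\begin{lemma}\label{lem:laurent}
No nonzero Laurent polynomial solves $Lv=0$.
\end{lemma}
\begin{proof}
Let $v=\sum v_jr^j\neq0$ be such a solution. By \eqref{eq:powers}, its lowest exponent is at least $-N$, and its highest is $0$ or $-N$. The coefficients of $r^{2-N}$ and of $r$ in $r^{3-N}Lv$ give
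\[
v_{1-N}=0,\qquad 2hv_0=(N-1)v_{-1}.
\]
For $N=3$, the constant term also gives $2hv_{-1}=v_{-2}$. In both dimensions we get $v_0=0$. So $v$ is a multiple of $r^{-N}$, which is not a solution by \eqref{eq:powers}.
\end{proof}

\begin{proposition}\label{prop:galois}
The differential Galois group $G$ of $L$ over $\CC(r)$ is $\Sp_4(\CC)$.
\end{proposition}
\begin{proof}
The operator $L$ is formally self-adjoint. Its Lagrange bracket is therefore a $G$-invariant symplectic form on the solution space $\Sol$, and $G\subset\Sp_4(\CC)$.

The only singular points are $0$ and $\infty$. By \eqref{eq:powers}, the origin is regular singular with integer exponents. So the monodromy group is generated by one unipotent element. At infinity the formal solutions split as $\Sol_+\oplus\Sol_-\oplus\Sol_0$. The line $\Sol_\pm$ is spanned by a formal solution
\[
e^{\pm r}r^{\mp h-(N+1)/2}\big(1+O(r^{-1})\big).
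\]
The plane $\Sol_0$ has no exponential factor, and its exponents are $0$ and $-N$. The group $G$ contains the exponential torus $\{\operatorname{diag}(t,t^{-1},1,1):t\in\CC^*\}$.

We claim that $G$ acts irreducibly. Let $W$ be a nonzero proper invariant subspace. By the action of the torus, $W$ is the sum of its intersections with $\Sol_+$, $\Sol_-$ and $\Sol_0$. The Wronskian of $W$ has a rational logarithmic derivative. Its residues at finite points are integers, since the Wronskian is holomorphic and single-valued on $\CC^*$. Hence its residue at infinity is an integer too. As $\mp h-\frac{N+1}2\notin\mathbb Z$, the space $W$ contains both lines $\Sol_\pm$ or neither.

Replacing $W$ by its symplectic orthogonal if necessary, we may assume $W\subset\Sol_0$. The equation with solution space $W$ is then regular singular at both $0$ and $\infty$. A nonzero solution of it fixed by the monodromy is a Laurent polynomial. This contradicts Lemma~\ref{lem:laurent}, and the claim follows.

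The group $G$ is also connected. Indeed, its identity component contains the unipotent monodromy. The fixed field of that component thus consists of single-valued algebraic functions, which are rational.

A connected irreducible subgroup of $\Sp_4(\CC)$ is semisimple. By the list of four-dimensional irreducible representations, it is either $\Sp_4(\CC)$ or the image of $\mathrm{SL}_2(\CC)$ in its third symmetric power. In the latter group no nontrivial torus has a zero weight, so the exponential torus excludes it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
Pass to a smaller disc if necessary. A classical field is then contained in the top of a tower $\CC(r)=\mathbb K_0\subset\dots\subset\mathbb K_m$ of Picard--Vessiot extensions, whose groups are finite, additive, or contained in $\mathrm{GL}_3(\CC)$. All these groups have dimension at most $9$. Hence the Galois group of $L$ over $\mathbb K_{i+1}$ is a normal subgroup of codimension at most $9$ in its Galois group over $\mathbb K_i$. The group $\Sp_4(\CC)$ has dimension $10$, and its proper closed normal subgroups are finite. By Proposition~\ref{prop:galois} and induction, the group over $\mathbb K_m$ is still $\Sp_4(\CC)$.

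This group is transitive on the nonzero solutions. A polynomial relation among $v_*,v_*',v_*'',v_*'''$ over $\mathbb K_m$ therefore holds for every nonzero solution of $Lv=0$. At a generic point the four initial values can be prescribed freely, so the polynomial is zero.
\end{proof}

\appendix
\section{The coefficients of the factorial series}
\begin{lemma}\label{lem:series}
Uniformly for $a\in D$, we have $|d_\nu(a)|\le C\nu^C\nu!$ for $\nu\ge1$. For large $m$, the series \eqref{eq:series} converges and solves \eqref{eq:diff}, and its sum tends to $1$ as $m\to\infty$.
\end{lemma}
\begin{proof}
Put $\sigma_\nu=d_\nu/(\nu-1)!$. For $\nu\ge2$, relation \eqref{eq:drec} becomes
\[
\big(\nu^3+(2b+2)\nu^2+O(\nu)\big)\sigma_{\nu+1}
=\big(2\nu^3+(3b-\tfrac32-a)\nu^2+O(\nu)\big)\sigma_\nu-\big(\nu^3+(b-\tfrac72-a)\nu^2+O(\nu)\big)\sigma_{\nu-1}.
\]
The middle coefficient is the sum of the other two up to $O(\nu)$. Hence
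\[
\sigma_{\nu+1}-\sigma_\nu=\big(1+O(\nu^{-1})\big)(\sigma_\nu-\sigma_{\nu-1})+O(\nu^{-2})\,\sigma_\nu .
\]
Each step thus multiplies $|\sigma_\nu|+\nu|\sigma_\nu-\sigma_{\nu-1}|$ by at most $1+O(1/\nu)$, which proves the bound on $d_\nu$. For large $\operatorname{Re}z$, the series then converges absolutely and uniformly, even after its terms are multiplied by $\nu^4$. Its sum tends to $1$ by dominated convergence.

Let $Q(z)=(z+\theta)(z+\theta-\frac12)$. In the variable $z$, equation \eqref{eq:diff} divided by $8$ reads $\mathcal L\Phi=\frac{a\ell}2\Phi$, where
\[
\mathcal Lf=(z+1)Q(z)\big[f(z+1)-f(z)\big]-(z-1)\Big[Q(z)+(2b+1)\Big(z+\frac a2\Big)\Big]\big[f(z)-f(z-1)\big].
\]
The functions $e_\nu=1/(z)_\nu$ satisfy
\[
e_\nu(z+1)-e_\nu(z)=-\nu e_{\nu+1},\qquad(z-1)\big[e_\nu(z)-e_\nu(z-1)\big]=-\nu e_\nu,\qquad(z+\nu)e_{\nu+1}=e_\nu .
\]
Therefore
\begin{align*}
\mathcal Le_\nu&=\nu(2b+1)\Big(z+\frac a2\Big)e_\nu+\nu(\nu-1)Q(z)e_{\nu+1}\\
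&=\nu(\nu+2b)e_{\nu-1}+\nu\Big[a\Big(\nu+b-\frac12\Big)-(\nu-1)\Big(2\nu+3b+\frac12\Big)\Big]e_\nu+\nu(\nu-1)Q(-\nu)e_{\nu+1}.
\end{align*}
So \eqref{eq:drec} says exactly that the coefficient of each $e_\nu$ in $(\mathcal L-\frac{a\ell}2)\sum d_\nu e_\nu$ vanishes.
\end{proof}

\end{document}
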